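# The Approximability of Single-Sink Submodular Network Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** In single-sink submodular network design, introduced by Hayrapetyan, Swamy and Tardos (SODA 2005), every terminal of an undirected network is joined to a common sink by a path. An edge used by a set $S$ of terminals costs its length times $g(S)$, where $g$ is one monotone submodular function shared by all edges. Tree embeddings give an $O(\log n)$-approximation without evaluating $g$. We prove that this is optimal up to a constant factor. For every $\delta>0$, an algorithm with at most $\exp(n^{1-\delta})$ value queries has approximation ratio $\Omega(\log n)$, even if $g$ is a matroid rank function. When $g$ is given by a circuit, the same bound holds for polynomial-time algorithms unless $\mathrm{NP}=\mathrm{RP}$. We also show that the natural convex relaxation has integrality gap $\Theta(\log n)$.

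## 1 Introduction

When a network carries information, the cost of a link depends on which users share it, since their requests may overlap. Hayrapetyan, Swamy and Tardos [HST05] modeled this by *single-sink submodular network design* (SSND). The input is a connected undirected graph $G=(V,E)$ with lengths $\ell_e\ge0$, a sink $r$, a set $T$ of terminals located at vertices, and a monotone submodular function $g\colon2^T\to\mathbb R_{\ge0}$ with $g(\varnothing)=0$. A *routing* gives each terminal a simple path to $r$. The *load* $T_e$ of an edge is the set of terminals that use it, and the goal is to minimize
$$\sum_{e\in E}\ell_e\,g(T_e).$$
We write $n=|V|+|T|$.

If $g$ is constant on nonempty sets, SSND is the Steiner tree problem and is therefore APX-hard. Constant factors are known when $g$ is a concave function of total demand [GMM01], when it is the probability that one of several independent users is active [KM00], and for a model with limited correlation [HST05]. For general $g$, tree embeddings give an $O(\log n)$-approximation [HST05, FRT04]. Later work improved on this for structured coverage functions [BC11, BCU13]. To our knowledge, neither a better ratio nor a superconstant lower bound has been published for the general problem.

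**Definition 1 (Value-oracle model).** The algorithm knows the network and the locations of the terminals. It learns $g$ through adaptive queries for values $g(S)$, and it may compute without limit between queries. It *achieves factor $\alpha$ with probability $p$* if, on each instance, its routing costs at most $\alpha\cdot\mathrm{OPT}$ with probability at least $p$.

### 1.1 Our results

We determine the approximability of SSND up to a constant factor.

**Theorem 2 (Oracle lower bound).** For every $\delta\in(0,1)$ there is $c>0$ such that no algorithm with at most $\exp(n^{1-\delta})$ value queries achieves factor $c\log n$ with constant probability. This holds even when $g$ is a matroid rank function.

The bound does not depend on $g$ being a black box.

**Theorem 3 (Computational lower bound).** There is $c>0$ such that, unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm achieves factor $c\log n$ with constant probability when $g$ is a matroid rank function given by a polynomial-size circuit.

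The same construction shows that the Lovász relaxation has integrality gap $\Theta(\log n)$ (Corollary 18). Theorem 2 also holds if solutions must be trees (Remark 19). Our functions are not constructed as coverage functions, and we make no claim about that special case.

### 1.2 Overview of techniques

We group terminals into *types*, each consisting of $f$ *items* at one location. We construct an instance in which routing items separately is cheaper, by a factor $\Omega(f)$, than routing each type as a whole. Replacing items by many anonymous copies then prevents an algorithm from splitting types correctly. The instance has size $2^{O(f)}$, so the gap is logarithmic.

The network is a random graph of degree at most four with about $\log f$ layers of $m=2^{\Theta(f)}$ points. Each point of the top layer, called a *hub*, is joined to the sink by an edge of length $f$. Consecutive layers are connected through switches. A *scenario* sets all switches, and leaves $2f$ open paths from each bottom point to the hubs. A type is a set of $f$ paths from one point, and its items are these paths. It contributes to the cost only in scenarios where all its paths are open.

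In a fixed scenario, the cost of a set resembles that of a Steiner forest: each component costs $1$, and each open edge costs $O(1/f)$. This cost is submodular once it is capped. The reason is that subgraphs with up to $m^{1/8}$ nodes have only a $1/f$ fraction of excess edges. All items bound for one hub are joined by an open tree with $O(f)$ edges, so together they cost $O(1)$. This makes the item routing cheap.

A whole type must eventually leave its own paths. Unless it does so directly to the sink, it meets a closed turn with probability at least $1/2$. Every half of the open paths from a point is a type, so these departures cannot be concentrated at few places. The graph is locally a tree, so types that cross different closed turns cannot share cost for the next $f$ steps. This gives the gap.

### 1.3 Related work

Andrews [And04] proved hardness $\log^{1/4-\varepsilon}n$ for uniform buy-at-bulk with many sinks. Chuzhoy, Gupta, Naor and Sinha [CGNS08] proved hardness $\Omega(\log\log n)$ for a single sink when different edges have different cost functions. Neither applies to SSND. The $\Omega(\log n)$ bound for universal Steiner trees [BCK11] compares a fixed routing with a tree chosen after the active terminals are known, whereas we compare it with the best fixed routing. Böhm, Byrka, Lewandowski and Marcinkowski [BBLM23] showed that Steiner tree cost can be a factor $\Theta(\log n)$ from every submodular function. Our Steiner-type cost is submodular because the graph is locally sparse and the cost is capped.

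Hiding a partition from value queries is a standard technique [SF11, Von13]. The closest result to ours is the $\Omega(\log\log n)$ oracle bound of Elmachtoub, Natura and Neuwohner [ENN26] for submodular facility location, and we use two of their techniques. The first is replication with a split penalty. Section 3 adapts it to routings and replaces their group symmetry by an inequality. The second is a capped minimum over small witnesses, which gives submodularity in Lemma 13. Balcan and Harvey [BH11] earlier built truncated matroids from expanders. Theorem 3 uses the list-decoding method of Dobzinski and Vondrák [DV12].

### 1.4 Organization

Section 2 collects standard facts. Section 3 turns a gap between items and types into an oracle lower bound. Section 4 constructs the gap and proves Theorem 2. Appendix A proves Theorem 3.

## 2 Preliminaries

Logarithms are binary, and $[f]=\{1,\dots,f\}$.

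### 2.1 Submodular functions

A set function is *normalized* if it vanishes on $\varnothing$. Normalized nonnegative submodular functions are subadditive. A concave function of $|X\cap Y|$ is submodular in $X$, and so is the minimum of a constant and a monotone submodular function. A normalized, monotone, integer-valued submodular function $g$ with $g(C)\le|C|$ is a matroid rank function.

**Lemma 4.** Let $\pi\colon T\to I$ be a map, and let $p\colon2^I\to\mathbb Z_{\ge0}$ be normalized and submodular. Then
$$g(C)=\min_{X\subseteq I}\bigl(|C\setminus\pi^{-1}(X)|+p(X)\bigr)$$
is a matroid rank function.

*Proof.* The first term counts the arcs $t\to\pi(t)$ leaving $C\cup X$. The objective is therefore submodular in the pair $(C,X)$. Taking the union and intersection of two minimizers shows that $g$ is submodular. It is monotone, nonnegative and integral, and $X=\varnothing$ gives $g(C)\le|C|$. ∎

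We use Hoeffding's inequality [Hoe63] for independent bounded variables, and also in the following form. In a uniform sample of size $R$ drawn without replacement, the number of marked elements differs from its mean by more than $\lambda$ with probability at most $2e^{-2\lambda^2/R}$.

### 2.2 The relaxation and the upper bound

The Lovász extension of $g$ is $\hat g(x)=\int_0^\infty g(\{t:x_t\ge\theta\})\,d\theta$ for $x\ge0$. It is monotone and subadditive. The *Lovász relaxation* chooses a distribution over paths for each terminal and minimizes $\sum_e\ell_e\hat g(x^e)$, where $x^e_t$ is the probability that $t$ uses $e$. We recall the tree-embedding argument in a form that also bounds the integrality gap.

**Proposition 5.** A randomized polynomial-time algorithm without queries finds a routing of expected cost $O(\log n)$ times the value of the relaxation.

*Proof.* Contract edges of length zero. By [FRT04, Gup01], we can sample a tree on $V$ whose metric $d'$ dominates the graph metric $d$ and satisfies $\mathbb E\,d'\le O(\log n)\,d$. Route along this tree, replacing its edges by shortest paths in $G$.

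Let $T_a$ be the set of terminals that a tree edge $a$ separates from $r$. By subadditivity, the cost is at most $\sum_ad'(a)g(T_a)$. For any fractional solution $x$, we have $g(T_a)\le\sum_e\hat g(x^e)$, where $e$ ranges over the edges of $G$ whose ends $a$ separates. The cost is thus at most $\sum_{e\in E}d'(e)\hat g(x^e)$. Now take expectations. ∎

## 3 From labeling gaps to hardness

### 3.1 Labeled instances and the gap theorem

**Definition 6 (Labeled instance).** A *labeled instance* consists of a network and a set $\mathcal T$ of types. Each type $\tau$ has a location and a set $I(\tau)$ of $f$ items. These sets partition the set $I$ of all items, and we write $I(S)=\bigcup_{\tau\in S}I(\tau)$. We are also given a normalized monotone submodular function $h\colon2^I\to\mathbb Z_{\ge0}$. Put
$$g_0(S)=h(I(S)),\qquad S_i(X)=\{\tau:|X\cap I(\tau)|\ge i\}.$$
We require
$$h(X)\ge\frac1f\sum_{i=1}^fg_0(S_i(X))\qquad\text{for all }X\subseteq I.\tag{1}$$
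An *item routing* has the items as terminals and cost function $h$. A *type routing* has the types as terminals and cost function $g_0$. Let $\mathrm{OPT}_{\rm type}$ be the least cost of a type routing.

Fix a labeled instance and an item routing of cost at most $A$. Let $\Delta$ and $w$ be positive integers that bound the lengths of its paths and the values $h(\{x\})$, respectively. Put $Z=|I|\Delta w$.

**Theorem 7 (Gap theorem).** Suppose $\alpha(A+1)<\mathrm{OPT}_{\rm type}$. For every positive integer $\lambda$ there is a family of SSND instances on the same network, with $\lambda Z|I|$ terminals and matroid rank cost functions, that has the following property. For every algorithm with at most $q$ queries, there is a member on which its probability of returning an $\alpha$-approximation is at most
$$2(q+|E|)\,|I|\,e^{-2\lambda/Z}.$$

### 3.2 Replicated instances

Set $Q=\lambda|I|\Delta$ and $R=Qw=\lambda Z$. Replace each type $\tau$ by a *block* $B(\tau)$ of $fR$ terminals at its location, and write $B(S)=\bigcup_{\tau\in S}B(\tau)$. A *labeling* $\pi$ maps each $B(\tau)$ to $I(\tau)$ so that every item has $R$ preimages. Following [ENN26], define
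$$\begin{aligned}
\psi(X)&=\sum_\tau\min\{|X\cap I(\tau)|,\ |I(\tau)\setminus X|\},\\
g_\pi(C)&=\min_{X\subseteq I}\bigl(|C\setminus\pi^{-1}(X)|+Qh(X)+\lambda\psi(X)\bigr),\\
g_{\rm ref}(C)&=\min_{S\subseteq\mathcal T}\bigl(|C\setminus B(S)|+Qg_0(S)\bigr).
\end{aligned}$$
The functions $\psi$ and $g_0$ are submodular, so $g_\pi$ and $g_{\rm ref}$ are matroid rank functions by Lemma 4. The function $g_{\rm ref}$ does not depend on $\pi$.

**Lemma 8 (Replicated optima).**

1. Under $g_\pi$, some routing costs at most $Q(A+1)$.
2. Under $g_{\rm ref}$, every routing costs at least $Q\cdot\mathrm{OPT}_{\rm type}$.

*Proof.* For the first part, send each terminal $t$ along the path of $\pi(t)$. Let $X_e$ be the loads of the item routing. Since $\psi(X)\le|X|$, the cost is at most
$$\sum_e\ell_e\bigl(Qh(X_e)+\lambda|X_e|\bigr)\le QA+\lambda|I|\Delta=Q(A+1).$$

For the second part, take a routing with loads $C_e$, and let $S_e$ attain $g_{\rm ref}(C_e)$. Route each type along the path of a uniformly random terminal of its block, and call the resulting loads $D_e$. Since $g_0(\{\tau\})\le fw$,
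$$\mathbb E\,g_0(D_e)\le g_0(S_e)+fw\,\frac{|C_e\setminus B(S_e)|}{fR}=\frac{g_{\rm ref}(C_e)}Q.$$
Multiply by $\ell_e$ and sum over $e$. ∎

### 3.3 The oracle lower bound

Call a set $C$ of terminals *balanced for $\pi$* if, for every type $\tau$ and every $x\in I(\tau)$, the number $|C\cap\pi^{-1}(x)|$ is within $\lambda$ of $|C\cap B(\tau)|/f$.

**Lemma 9 (Agreement).** If $C$ is balanced for $\pi$, then $g_\pi(C)=g_{\rm ref}(C)$.

*Proof.* Choosing $X=I(S)$ shows that $g_\pi\le g_{\rm ref}$. For the converse, fix $X$. Within one type, the deviations of the numbers $|C\cap\pi^{-1}(x)|$ from their average sum to zero. Their sum over $I(\tau)\setminus X$ therefore has absolute value at most $\lambda\min\{|X\cap I(\tau)|,|I(\tau)\setminus X|\}$. Hence
$$|C\setminus\pi^{-1}(X)|+\lambda\psi(X)\ge\sum_\tau\frac{|I(\tau)\setminus X|}f\,|C\cap B(\tau)|=\frac1f\sum_{i=1}^f|C\setminus B(S_i(X))|.$$
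Add $Q$ times (1). The right side becomes an average of $f$ candidates for the minimum that defines $g_{\rm ref}(C)$. ∎

*Proof of Theorem 7.* The family consists of the instances with cost functions $g_\pi$. Choose $\pi$ uniformly at random. By Hoeffding's inequality, a fixed set is unbalanced with probability at most $2|I|e^{-2\lambda^2/R}=2|I|e^{-2\lambda/Z}$.

Fix the algorithm's random bits and run it against $g_{\rm ref}$. Its queries and the loads of its output are at most $q+|E|$ sets that do not depend on $\pi$. Suppose they are all balanced. By Lemma 9, the run against $g_\pi$ is identical, and its output has the same cost. By Lemma 8, this cost is at least $Q\cdot\mathrm{OPT}_{\rm type}>\alpha Q(A+1)$, so the algorithm fails. A union bound and averaging over $\pi$ finish the proof. ∎

### 3.4 Integrality gaps

**Proposition 10.** The instance with cost function $g_{\rm ref}$ has integrality gap at least $\mathrm{OPT}_{\rm type}/A$.

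*Proof.* Let each terminal of $B(\tau)$ choose uniformly among the paths of the $f$ items of $\tau$. By (1),
$$\hat g_{\rm ref}(x^e)=\frac1f\sum_ig_{\rm ref}\bigl(B(S_i(X_e))\bigr)\le\frac Qf\sum_ig_0(S_i(X_e))\le Qh(X_e).$$
The relaxation thus has value at most $QA$. Compare this with Lemma 8. ∎

## 4 Lower bound for submodular network design

### 4.1 A labeling gap on a switching network

Let $k$ be sufficiently large, and set
$$f=2^{k-1},\qquad m=2^{64f},\qquad K=4^{2f+1},\qquad M=2f^3K.$$
Then $2k+1\le f$ and $2M\le m^{1/8}$.

#### 4.1.1 A locally sparse graph

The nodes of the graph $H$ are *points* and *switches*. The points form layers $V_0,\dots,V_k$ of size $m$, and those in $V_k$ are called *hubs*. For each $j\in[k]$ there are two families of $m/2$ switches. A switch has two lower and two upper ports. In each family, we join the lower ports to $V_{j-1}$ and the upper ports to $V_j$ by independent uniformly random bijections. The graph $H$ has $(2k+1)m$ nodes and maximum degree four.

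Call $u\in V_0$ *good* if the nodes within distance $5f$ of $u$ induce a tree.

**Lemma 11 (Random graph).** With probability $1-o(1)$, both of the following hold.

1. Every subgraph with $s\le m^{1/8}$ nodes has at most $(1+1/f)s$ edges.
2. At least $m/2$ points of $V_0$ are good.

*Proof.* For the first part it suffices to consider connected subgraphs. Suppose one has $s$ nodes and $s-1+c$ edges. Describe it by a root and a search that examines at most $4s$ edge slots. Each slot is skipped, or leads to a new node, or is joined to a specified slot of an earlier node. The last case occurs $c$ times. There are at most $(2k+1)m\cdot3^{4s}(4s)^c$ descriptions.

Expose the bijections along the search. Each of the $c$ specified edges is present with conditional probability at most $2/m$. So such a subgraph exists with probability at most
$$(2k+1)m\cdot81^s(8s/m)^c\le m^{9/8}\,81^s\,m^{-3c/4}.$$
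A violating subgraph has $c\ge2$ and $s<fc$. Since $81^f\le m^{1/8}$, the bound is then at most $m^{-c/16}$. Finally, $\sum_{c\ge2}fc\,m^{-c/16}=o(1)$.

For the second part, expose all edges at nodes within distance $5f$ of $u$. This involves at most $b=4^{5f+2}$ nodes and edges. Each new edge returns to a known node with probability at most $4b/m$. Thus $u$ fails to be good with probability at most $4b^2/m=o(1)$, and Markov's inequality applies. ∎

Fix such a graph $H$. The network $G$ consists of $H$ with unit lengths, a sink $r$, and a *trunk* edge of length $f$ from each hub to $r$.

#### 4.1.2 Scenarios, types and items

A *scenario* $\sigma$ chooses, at every switch, one of the two perfect matchings between its lower and upper ports. The graph $H_\sigma$ is obtained by splitting each switch into two *halves*, one for each matched pair. It has the same edge set as $H$. Let $V_\sigma(F)$ be the set of endpoints of an edge set $F$ in $H_\sigma$. Splitting only increases the number of endpoints, so Lemma 11 gives
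$$|V_\sigma(F)|\ge(1-1/f)|F|\qquad\text{whenever }|F|\le M.\tag{2}$$

An *upward path* is a path of $H$ with $2k$ edges from $V_0$ to $V_k$. It is *open* in $\sigma$ if it is also a path in $H_\sigma$. In every scenario, a point of $V_j$ lies on exactly $2^j2^{k-j}=2f$ open upward paths.

**Definition 12 (Types and items).** A *type* is a set of $f$ upward paths that start at the same good point, its location, and are all open in some common scenario. It is *active* in $\sigma$ if all its paths are open in $\sigma$. A type has one *item* for each of its paths. The *color* of the item is the hub at which the path ends.

The items of a type have distinct colors, because its location is good. The open upward paths from a point are determined by the states of fewer than $4f$ switches, read layer by layer. So there are at most $m\cdot2^{4f}\cdot2^{2f}\le m^2$ types.

#### 4.1.3 The cost function of a scenario

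Fix $\sigma$. The open upward paths through an edge $e$ of $H$ end in at most $f$ hubs. Pad this set of hubs with new colors to obtain a *palette* of exactly $f$ colors for $e$.

A *witness* $W$ is a set of pairs $(e,c)$ with $c$ in the palette of $e$. It is *admissible* if it involves at most $M$ edges. Given a set $X$ of items and a witness $W$, a node $v$ of $H_\sigma$ *sees* a color $c$ if one of the following holds:

- $X$ contains an item of color $c$ whose type is active and located at $v$;
- $W$ contains a pair $(e,c)$ with $e$ incident to $v$.

Let $n_v(X,W)$ be the number of colors that $v$ sees. Define
$$\Phi_\sigma(X,W)=\sum_v\min\{f,n_v(X,W)\}-\Bigl(1-\frac5f\Bigr)|W|,$$
$$h_\sigma(X)=\min\Bigl\{fK,\ \min_{W\text{ admissible}}\Phi_\sigma(X,W)\Bigr\}.$$
We also need an uncolored version. For a set $U$ of points and a set $F$ of edges, put
$$\varphi_\sigma(U,F)=|U\cup V_\sigma(F)|-\Bigl(1-\frac5f\Bigr)|F|,\qquad\rho_\sigma(U)=\min\Bigl\{K,\ \min_{|F|\le M}\varphi_\sigma(U,F)\Bigr\}.$$
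By (2), $\varphi_\sigma(U,F)\ge|F|/f$ whenever $|F|\le M$. Write $U_\sigma(S)$ for the set of locations of the active types in $S$.

**Lemma 13 (Properties of $h_\sigma$).** The function $h_\sigma$ is normalized, monotone and submodular. Moreover, $fh_\sigma$ is integral, $h_\sigma(\{x\})\le1$ for every item $x$, and
$$h_\sigma(I(S))=f\rho_\sigma(U_\sigma(S)),\qquad h_\sigma(X)\ge\frac1f\sum_{i=1}^fh_\sigma\bigl(I(S_i(X))\bigr).$$

*Proof.* Let $W^i$ be the set of edges that occur in at least $i$ pairs of $W$. A node of $U_\sigma(S_i(X))\cup V_\sigma(W^i)$ sees at least $i$ colors, and $\sum_i|W^i|=|W|$. For admissible $W$ this gives
$$\Phi_\sigma(X,W)\ge\sum_{i=1}^f\varphi_\sigma\bigl(U_\sigma(S_i(X)),W^i\bigr)\ge\frac{|W|}f.\tag{3}$$
Together with the empty witness, this proves normalization and the bound on singletons. Monotonicity and integrality are immediate.

The first inequality in (3) gives $h_\sigma(X)\ge\sum_i\rho_\sigma(U_\sigma(S_i(X)))$. If $W$ consists of the full palettes of the edges in $F$, then $\Phi_\sigma(I(S),W)=f\varphi_\sigma(U_\sigma(S),F)$. These two facts prove both displayed claims.

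For submodularity, take $X_1$ and $X_2$. If one of them has value $fK$, the submodular inequality follows from monotonicity and the cap. Otherwise, (3) shows that their minimizing witnesses have fewer than $f^2K\le M/2$ pairs each. The union and intersection of these witnesses are then admissible. Each $n_v$ is a coverage function of $(X,W)$, so $\Phi_\sigma$ is submodular in this pair, and the inequality follows. ∎

#### 4.1.4 Routing the items

Route each item along its own upward path and then along the trunk at its hub. These paths have length at most $2f$.

**Lemma 14.** In every scenario, this routing costs at most $369mf$ under $h_\sigma$.

*Proof.* By subadditivity, we may charge each color separately. Fix a hub $c$, and let $J_c$ be the union of the open upward paths ending at $c$. It is a connected subgraph of $H_\sigma$ with fewer than $8f$ edges. Items of inactive types do not affect $h_\sigma$. The other items of color $c$ are located in $J_c$, and they use only $J_c$ and the trunk at $c$. These edges have total length at most $9f$.

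Take a spanning tree $F$ of $J_c$, and pair each of its edges with $c$. For any set $X$ of items of color $c$, this witness gives
$$h_\sigma(X)\le|F|+1-(1-5/f)|F|\le41.$$
Summing over the $m$ hubs gives $41\cdot9f\cdot m$. ∎

#### 4.1.5 Routing the types

Fix a type routing. The paths of a type $\tau$ form a tree $J_\tau$. Let $y$ be the last node of the longest initial segment of the route of $\tau$ that uses only edges of $J_\tau$. Define the *departure node* $d(\tau)$ as follows.

- (a) If the next edge is a trunk, then $d(\tau)=y$.
- (b) If $y$ is a switch, then $d(\tau)=y$.
- (c) Otherwise $y$ is a point and the next node is a switch, and $d(\tau)$ is that switch.

In case (c), $d(\tau)\notin J_\tau$, because the location of $\tau$ is good. In all cases the route reaches $d(\tau)$ within $2k+1$ edges. If $\tau$ is active in $\sigma$, this part of the route is a path in $H_\sigma$.

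An active type *exits* at $d(\tau)$ if case (a) holds, or if the two route edges at $d(\tau)$ belong to different halves of that switch. In case (b), an active type always exits. Indeed, $J_\tau$ contains exactly the two edges of one half of $y$, and the route enters by one of them and leaves $J_\tau$. Let $\mathrm{Ex}_\sigma$ be the set of nodes at which some active type exits.

**Lemma 15 (Many exits).** For a uniformly random scenario, $\mathbb E|\mathrm{Ex}_\sigma|\ge m/32$.

*Proof.* Let $Y_\sigma$ be the set of departure nodes of active types. Call an open upward path *blocked* if one of its points lies in $Y_\sigma$ or is adjacent to a node of $Y_\sigma$. A node of $Y_\sigma$ accounts for at most four points, so it blocks at most $8f$ paths.

Every active type contains a blocked path, by the definition of its departure node. Any $f$ of the $2f$ open upward paths from a good point form an active type. Hence more than $f$ of these paths are blocked. It follows that $8f|Y_\sigma|\ge fm/2$, so $|Y_\sigma|\ge m/16$ in every scenario.

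Suppose $z\in Y_\sigma\setminus\mathrm{Ex}_\sigma$. Then $z=d(\tau)$ for an active type $\tau$ in case (c). Change the state of the switch $z$. Since $z\notin J_\tau$, the type remains active, and it now exits at $z$. This change is a bijection on scenarios, so $\Pr[z\in Y_\sigma]\le2\Pr[z\in\mathrm{Ex}_\sigma]$. Sum over $z$. ∎

**Lemma 16 (Exits are paid separately).** In every scenario, the type routing costs at least $f^2|\mathrm{Ex}_\sigma|$ under the function $S\mapsto h_\sigma(I(S))$.

*Proof.* For each $z\in\mathrm{Ex}_\sigma$, choose one active type that exits at $z$. Follow its route from $z$ until the length traveled is at least $f$, and *assign* $z$ to every edge traversed. This is possible because the route ends with a trunk. If $a_e$ exits are assigned to $e$, then $\sum_e\ell_ea_e\ge f|\mathrm{Ex}_\sigma|$.

Fix an edge $e$ with $a_e>0$, and let $U$ be the set of locations of the types chosen for these exits. By Lemma 13 and monotonicity, it suffices to show that $\rho_\sigma(U)\ge a_e$.

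Exactly one endpoint $v$ of $e$ is a point. Each of the chosen routes reaches $v$ within $2k+1+f\le2f$ edges, at or after its exit. In particular, $a_e\le K$. The locations in $U$ are good, so the ball $D$ of radius $3f$ around $v$ in $H$ induces a tree. Root this tree at $v$, and let $D_\sigma$ be the forest obtained by splitting its switches.

We claim that the $a_e$ chosen types are located in different components of $D_\sigma$. Each component has a unique node without a parent edge, which we call its *top*. The route of a chosen type from its location $u$ to $v$ is the tree path in $D$.

- If its exit is a switch $z$, the route joins $u$ in $D_\sigma$ to one half of $z$. The parent edge of $z$ belongs to the other half. So the top of the component of $u$ is a half of $z$.
- If its exit is a hub, then $e$ is the trunk at that hub, and the top is $v$.

Different exits give different tops, which proves the claim. In particular, $|U|=a_e$.

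Now let $|F|\le M$. The value $\varphi_\sigma(U,F)$ is a sum over the components of the subgraph $(U\cup V_\sigma(F),F)$ of $H_\sigma$. A component that lies inside $D$ is a tree, so it contributes at least $1$. By the claim, it contains at most one point of $U$.

Consider any other component, with edge set $F'$. For each of its points $u\in U$, it contains a path from $u$ that leaves $D$. Since $u$ is within distance $2f$ of $v$, the first $f$ edges of this path lie in the component of $u$ in $D_\sigma$. These edge sets are disjoint for different $u$. By (2), the component contributes at least $|F'|/f$, which is at least its number of points in $U$.

Therefore $\varphi_\sigma(U,F)\ge|U|$. Since $|U|\le K$, we get $\rho_\sigma(U)\ge a_e$. ∎

### 4.2 Applying the gap theorem

#### 4.2.1 Sampling the scenarios

Draw $N=m^7$ independent uniform scenarios $\sigma_1,\dots,\sigma_N$, and set
$$h=f\sum_{j=1}^Nh_{\sigma_j}.$$
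By Lemma 13, this defines a labeled instance. We may take $w=fN$ and $\Delta=2f$, so that $|I|\le m^3$ and $Z\le m^{10}$. By Lemma 14, we may take $A=369mf^2N$.

**Lemma 17 (The gap).** With probability $1-o(1)$, we have $\mathrm{OPT}_{\rm type}\ge mf^3N/64$. In that case $\alpha=f/25000$ satisfies $\alpha(A+1)<\mathrm{OPT}_{\rm type}$.

*Proof.* There are at most $5^{|V|m^2}\le\exp(m^4)$ type routings. Fix one. We have $0\le|\mathrm{Ex}_\sigma|\le m^2$. By Lemma 15 and Hoeffding's inequality, the average of $|\mathrm{Ex}_{\sigma_j}|$ is below $m/64$ with probability at most $\exp(-m^5/2048)$. A union bound and Lemma 16 give the first claim. The second follows from $370/25000<1/64$. ∎

#### 4.2.2 Proof of the lower bound

*Proof of Theorem 2.* Fix scenarios as in Lemma 17. Apply Theorem 7 with $\lambda=m^a$, where $a=\lceil24/\delta\rceil$. The resulting instances satisfy $m\le n\le m^{a+14}$. Hence $\log n\le64(a+14)f$, and $\alpha\ge c\log n$ for a constant $c>0$ that depends only on $\delta$.

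We also have $n^{1-\delta}\le m^{a-10}\le\lambda/Z$. On some instance, an algorithm with $\exp(n^{1-\delta})$ queries therefore succeeds with probability at most
$$2\bigl(\exp(m^{a-10})+|E|\bigr)\,m^3\exp(-2m^{a-10}).$$
This tends to zero as $k\to\infty$. ∎

**Corollary 18.** The Lovász relaxation of SSND has integrality gap $\Theta(\log n)$, even for matroid rank functions.

*Proof.* Proposition 5 gives the upper bound. For the lower bound, use Proposition 10 and Lemma 17 with $\lambda=1$. ∎

**Remark 19 (Tree solutions).** Theorem 2 remains true if the terminals are distinct vertices and the paths must form a tree. Take one copy of $H$ with its trunks for each hub $c$, and join all copies of a node by edges of length zero. Make each terminal a new vertex, joined at length zero to all copies of its location.

Route the terminals whose labels have color $c$ in the $c$-th copy. Their paths lie within distance $4k$ of one good point, so they form a tree. Lemma 14 charges colors separately, so this tree solution still costs at most $Q(A+1)$. Contracting the new edges turns any routing into one in $G$ of no greater cost. The proof of Theorem 7 then applies unchanged.

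## References

- [And04] M. Andrews. Hardness of buy-at-bulk network design. FOCS 2004.
- [BBLM23] M. Böhm, J. Byrka, M. Lewandowski, J. Marcinkowski. Submodularity gaps for selected network design and matching problems. arXiv:2305.10935.
- [BC11] S. Barman, S. Chawla. Traffic-redundancy aware network design. arXiv:1110.4150.
- [BCK11] A. Bhalgat, D. Chakrabarty, S. Khanna. Optimal lower bounds for universal and differentially private Steiner trees and TSPs. APPROX 2011.
- [BCU13] S. Barman, S. Chawla, S. Umboh. Network design with coverage costs. arXiv:1304.3868.
- [BH11] M.-F. Balcan, N. Harvey. Learning submodular functions. STOC 2011.
- [CGNS08] J. Chuzhoy, A. Gupta, J. Naor, A. Sinha. On the approximability of some network design problems. ACM Trans. Algorithms, 2008.
- [DV12] S. Dobzinski, J. Vondrák. From query complexity to computational complexity. STOC 2012.
- [ENN26] A. N. Elmachtoub, B. Natura, M. Neuwohner. Settling the approximability of submodular facility location. arXiv:2610.18828.
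- [FRT04] J. Fakcharoenphol, S. Rao, K. Talwar. A tight bound on approximating arbitrary metrics by tree metrics. J. Comput. Syst. Sci., 2004.
- [GLS81] M. Grötschel, L. Lovász, A. Schrijver. The ellipsoid method and its consequences in combinatorial optimization. Combinatorica, 1981.
- [GMM01] S. Guha, A. Meyerson, K. Munagala. A constant factor approximation for the single sink edge installation problems. STOC 2001.
- [GR08] V. Guruswami, A. Rudra. Soft decoding, dual BCH codes, and better list-decodable ε-biased codes. ECCC TR08-036.
- [Gup01] A. Gupta. Steiner points in tree metrics don't (really) help. SODA 2001.
- [Hoe63] W. Hoeffding. Probability inequalities for sums of bounded random variables. J. Amer. Statist. Assoc., 1963.
- [HST05] A. Hayrapetyan, C. Swamy, É. Tardos. Network design for information networks. SODA 2005.
- [KM00] D. Karger, M. Minkoff. Building Steiner trees with incomplete global knowledge. FOCS 2000.
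- [SF11] Z. Svitkina, L. Fleischer. Submodular approximation: sampling-based algorithms and lower bounds. SIAM J. Comput., 2011.
- [Von13] J. Vondrák. Symmetry and approximability of submodular maximization problems. SIAM J. Comput., 2013.
- [VV86] L. Valiant, V. Vazirani. NP is as easy as detecting unique solutions. Theoret. Comput. Sci., 1986.

## A Computational hardness

We encode assignments of a Boolean formula as labelings, as in [DV12] and [ENN26]. To retain the factor $\log n$, the network must grow with the formula, so we must also evaluate $h$ efficiently. We use three published results.

- A submodular function can be minimized in polynomial time given its values [GLS81].
- For all $s$ and $\varepsilon>0$ there is a binary linear code $\mathrm{Enc}\colon\mathbb F_2^s\to\mathbb F_2^\lambda$ with $\lambda\le\mathrm{poly}(s/\varepsilon)$ that has the following property. In time $\mathrm{poly}(s/\varepsilon)$ one can construct the code, and list all messages whose encodings agree with a given word in at least $(1/2+\varepsilon)\lambda$ positions [GR08].
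- Suppose a randomized polynomial-time algorithm rejects all unsatisfiable formulas and accepts each uniquely satisfiable formula with constant probability. Then $\mathrm{NP}=\mathrm{RP}$ [VV86].

### A.1 Evaluating the cost function

Admissible witnesses are not closed under union, so we cannot minimize over them directly. We first find a small subgraph that supports a minimizer.

**Lemma 20.** The value $h_\sigma(X)$ can be computed in time $\mathrm{poly}(m)$.

*Proof.* Let $U=U_\sigma(S_1(X))$. For $|F|\le M$, the value $\varphi_\sigma(U,F)$ is at least $|F|/f$ and at least $|U|-|F|$. It is therefore at least $|U|/(f+1)$. If $|U|\ge f(f+1)K$, then (3) gives $h_\sigma(X)=fK$. Assume that $|U|$ is smaller.

We grow a subgraph $(V',E')$ of $H_\sigma$, starting from $(U,\varnothing)$. For an edge set $F$ disjoint from $E'$, put
$$\operatorname{exc}(F)=|F|-|V_\sigma(F)\setminus V'|.$$
As long as some connected such $F$ has $|F|\le f/2$ and $\operatorname{exc}(F)\ge1$, add it and its endpoints to the subgraph. Degrees are bounded, so there are only $\mathrm{poly}(m)\cdot2^{O(f)}=\mathrm{poly}(m)$ candidates.

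Each step lowers $|V'|-(1-1/f)|E'|$ by at least $1/2$. After $2|U|+1$ steps this quantity would be negative, while $|E'|\le f(|U|+1)\le M$. That contradicts (2). So the process stops with $|E'|\le M$.

We claim that at this point
$$\operatorname{exc}(F)\le5|F|/f\qquad\text{for all }F\text{ disjoint from }E'\text{ with }|F|\le M.\tag{4}$$
By additivity, we may assume that the edges of $F$ are connected through nodes outside $V'$. If $|F|\le f/2$, the stopping rule gives $\operatorname{exc}(F)\le0$.

Otherwise, extend each edge of $F$ that touches $V'$ to a set of $f/4$ edges of $F$ connected through nodes outside $V'$. These sets are disjoint. Indeed, the union of two that meet would have at most $f/2$ edges, at least two of which touch $V'$, and so would have positive excess. Hence $|V_\sigma(F)\cap V'|\le4|F|/f$. Together with (2), this proves (4).

Now take an admissible witness, and let $F^i$ be the set of edges outside $E'$ that occur in at least $i$ of its pairs. Delete all pairs whose edges are outside $E'$. Afterwards, nodes outside $V'$ see no colors. So $\Phi_\sigma$ decreases by at least
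$$\sum_{i=1}^f\Bigl(|V_\sigma(F^i)\setminus V'|-(1-5/f)|F^i|\Bigr),$$
which is nonnegative by (4). Thus some minimizing witness uses only edges of $E'$. All such witnesses are admissible, so submodular minimization finds one. ∎

The minima that define $g_\pi(C)$ and $g_{\rm ref}(C)$ are submodular minimization problems as well. Both values can therefore be computed in polynomial time.

### A.2 Encoding assignments as labelings

Let $s\ge k$, and take the code above with $\varepsilon=1/(2fZ)$. Use its length as the parameter $\lambda$ of Section 3. Identify each $I(\tau)$ with $\mathbb A=\mathbb F_2^{k-1}$, and each block with $[Z]\times[\lambda]\times\mathbb A$. Regard $\mathbb F_2^s$ as a field, and embed $\mathbb A$ in it linearly.

For $z\in\mathbb F_2^s$ and $a\in[\lambda]$, the map $\gamma\mapsto\mathrm{Enc}(\gamma z)_a$ is linear on $\mathbb A$. It therefore equals $\gamma\mapsto\langle\gamma,t_z(a)\rangle$ for a unique $t_z(a)\in\mathbb A$. On each block, define
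$$\pi_z(j,a,b)=b+t_z(a).$$
Every item has $Z\lambda=R$ preimages, so $\pi_z$ is a labeling.

**Lemma 21.** Given a set $C$ of terminals, one can compute in time $\mathrm{poly}(m,s)$ a list that contains every $z$ for which $C$ is not balanced for $\pi_z$.

*Proof.* We treat each block separately, so assume that $C$ lies in one block. Put
$$v_{\gamma,j}(a)=\sum_{b:(j,a,b)\in C}(-1)^{\langle\gamma,b\rangle}.$$
Fourier inversion gives
$$|C\cap\pi_z^{-1}(x)|-\frac{|C|}f=\frac1f\sum_{\gamma\ne0}(-1)^{\langle\gamma,x\rangle}\sum_{j,a}v_{\gamma,j}(a)(-1)^{\mathrm{Enc}(\gamma z)_a}.$$
If $C$ is unbalanced, then for some $\gamma\ne0$ and some $j$, the sum over $a$ exceeds $\lambda/Z$ in absolute value.

The entries of $v_{\gamma,j}$ are integers in $[-f,f]$. So $v_{\gamma,j}=\frac12\sum_{i=1-f}^f\chi_i$, where $\chi_i(a)=1$ if $v_{\gamma,j}(a)\ge i$ and $\chi_i(a)=-1$ otherwise. One of the vectors $\pm\chi_i$ then has inner product more than $\lambda/(fZ)=2\varepsilon\lambda$ with $(-1)^{\mathrm{Enc}(\gamma z)}$. List decoding it recovers $\gamma z$, and hence $z$. We try all $\gamma$, $j$, $i$ and both signs. ∎

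### A.3 Proof of Theorem 3

Let $\Psi$ be a formula. Choose the least sufficiently large $k$ for which $m$ is at least the size of $\Psi$. Then $m$ is polynomial in this size. By adding variables that are forced to be false, we may assume that $\Psi$ has $s$ variables with $k\le s\le m$.

Sample $H$ and the scenarios, and list the types, in time $\mathrm{poly}(m)$. With probability at least $1/2$, the conclusions of Lemmas 11 and 17 hold. The replicated instance has $n\le m^{O(1)}$, so $\alpha=f/25000\ge c\log n$ for an absolute constant $c>0$.

Build a polynomial-size circuit for the following procedure. On input $C$, compute the list of Lemma 21. If some listed $z$ satisfies $\Psi$, return $g_{\pi_z}(C)$ for the first such $z$. Otherwise return $g_{\rm ref}(C)$.

Run the supposed approximation algorithm with this circuit, and compute the list for each load of its output. Accept if a listed assignment satisfies $\Psi$. All steps are cut off at their polynomial time bounds, in case the sample is bad or the circuit does not define a valid instance. An unsatisfiable formula is never accepted.

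Suppose that the sample is good and that $z$ is the only satisfying assignment. If $z$ is not on the list for $C$, then $C$ is balanced for $\pi_z$, and $g_{\rm ref}(C)=g_{\pi_z}(C)$ by Lemma 9. So the circuit computes the matroid rank function $g_{\pi_z}$ on every input.

With constant probability, the algorithm returns a routing of cost at most $\alpha Q(A+1)<Q\cdot\mathrm{OPT}_{\rm type}$. By Lemmas 8 and 9, one of its loads is unbalanced for $\pi_z$. The list for that load contains $z$, so we accept. By [VV86], $\mathrm{NP}=\mathrm{RP}$. ∎
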